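# The Price of Atmospheric Turbulence in Coherent Imaging with a Fourier Aperture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much an unknown atmospheric phase distortion increases the minimax risk of multi-look coherent imaging when the forward operator is the physical one, a two-dimensional Fourier transform restricted to an aperture. Let $f$ be the scene intensity and put $\mathsf S=(\det\int\nabla\log f\,\nabla\log f^\top)^{1/2}$. For smooth scenes with $k$ degrees of freedom, $L$ looks and a large aperture, turbulence multiplies the risk by
$$k^{(1+o(1))/(2\pi L\mathsf S)}$$
up to constants, where $o(1)$ refers to large $L$ and is uniform in $k$. For Sobolev classes it changes the exponent of the rate. In particular, the turbulence-free rate is attainable if and only if $L\gtrsim\log k$. The upper bound is achieved in polynomial time under arbitrary distortions. The lower bound holds already for a Kolmogorov phase screen of known law. We also prove a phase transition: for low-contrast scenes and too few looks, the risk decays at best logarithmically in the number of sensors, while a constant number of looks suffices for a polynomial rate.

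## 1 Introduction

### 1.1 Main challenge and related work

A coherent imaging system looking through the atmosphere records
$$\mathbf y_\ell=\boldsymbol\Phi_o\mathbf A\mathbf X_o\mathbf w_\ell+\mathbf z_\ell,\qquad \ell=1,\dots,L.\tag{1.1}$$
Here $\mathbf X_o=\operatorname{diag}(\mathbf x_o)$ contains the scene amplitudes, $\mathbf A\in\mathbb C^{m\times n}$ is known, and $\boldsymbol\Phi_o$ is an unknown diagonal unitary matrix. The speckle vectors $\mathbf w_\ell\sim\mathcal{CN}(0,\mathbf I_n)$ and the noise vectors $\mathbf z_\ell\sim\mathcal{CN}(0,\sigma_z^2\mathbf I_m)$ are independent. Usually only the scene is of interest, which leads to the following question.

> **How much accuracy is lost because $\boldsymbol\Phi_o$ is unknown, and how many looks remove the loss?**

Without turbulence, Xing, Jana and Maleki [2] found the minimax rate for Gaussian $\mathbf A$, and Chen et al. [3] attained it by preconditioned gradient descent. Liu, Yang, Chen and Maleki [1] began the minimax theory of (1.1), also for Gaussian $\mathbf A$. They bounded the joint error of the scene and the phase. In a real-valued analogue with $m\asymp n$, they showed that order $\log m$ looks make arbitrary sign distortions harmless. They asked whether the scene error is free of the phase complexity for continuous phases as well.

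We answer this question for the operator used in digital holography, a Fourier transform restricted to an aperture [4, 5]. It behaves differently from a Gaussian matrix. Under a Gaussian matrix, all pairs of sensors are correlated to a comparable degree. Under the Fourier operator, only nearby sensors are appreciably correlated. Fine detail in the scene is carried by distant pairs, whose phase difference must therefore be transported across a planar lattice.

Several parts of this picture are known.

- Thurman and Fienup [4] studied by simulation how phase correction improves with $L$. Eldar, Liao and Tang [6] calibrated linear arrays using the Toeplitz structure of the covariance.
- Least-squares wavefront reconstruction from real-valued differences has logarithmically growing error [7]. Differences known only modulo $2\pi$ create vortices, or branch points, which that method misses [8].
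- Abbe et al. [9] proved that angular synchronization over long distances is impossible on $\mathbb Z^2$ and possible on $\mathbb Z^3$; see also [10].
- Power-law decay of correlations in the planar XY model is due to McBryan and Spencer [12] and Fröhlich and Spencer [13]. A related transition occurs in reconstructing a free field from its fractional part [11].

These works do not bound the risk of the image. To our knowledge, no minimax rate was known for (1.1) with a Fourier operator and unknown phases.

**Contributions.**

1. **Upper bound under arbitrary distortions.** We construct a polynomial-time estimator whose law does not depend on $\boldsymbol\Phi_o$. It needs only a constant number of looks, so it works even when vortices occur throughout the aperture.
2. **A matching lower bound.** The loss in the exponent is $\eta=1/(\pi L\mathsf S)$ to leading order, including the constant $\pi$. Hence order $\log k$ looks are necessary and sufficient for the turbulence-free rate.
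3. **A phase transition in the number of looks.** Below a threshold set by the contrast of the scene, no polynomial rate is possible.

### 1.2 Notation

We write $\mathrm i=\sqrt{-1}$. On $\mathbb Z^2$ and $\mathbb Z_N^2$, $|z|$ is the sup-norm distance to the origin and $\mathbb B(p,r)$ is the corresponding ball. Integrals over $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ use the uniform probability measure. We set
$$K_f(z)=\int f(\omega)e^{\mathrm iz\cdot\omega},\qquad \|f\|_{H^s}^2=\sum_z(1+|z|)^{2s}|K_f(z)|^2.$$
The symbol $\|\cdot\|$ denotes the $L^2$ or $\ell^2$ norm. For a random variable, $\|X\|_q$ is its $L^q$ norm and $\operatorname{sd}X$ its standard deviation. On a lattice, $\nabla$ is the forward difference. Constants $c,C>0$ may vary between occurrences and never depend on $m,n,k,L$.

### 1.3 Organization

Section 2 states the results. Sections 3 and 4 prove the upper and lower bounds, and Section 5 lists open questions. The appendices contain the auxiliary lemmas and the remaining proofs.

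## 2 Main results

### 2.1 Model, loss, and assumptions

#### 2.1.1 Measurement model

Let $N$ be odd and $n=N^2$. The pixels are the points $\omega\in\frac{2\pi}N\mathbb Z_N^2$. The aperture $\Lambda\subset\mathbb Z_N^2$ has $m$ sensors and contains a square of side $\alpha N$, for a fixed $\alpha\in(0,1/2)$. Thus $m\asymp n$. We take $A_{p\omega}=e^{\mathrm ip\cdot\omega}$ for $p\in\Lambda$.

The *scene* is $f=\mathbf x_o^2+\sigma_z^2/n$, identified with its trigonometric interpolant of degree less than $N/2$. After division by $\sqrt n$, the data (1.1) have the law of
$$y_\ell(p)=e^{\mathrm i\phi(p)}u_\ell(p),\qquad p\in\Lambda,\quad \ell=1,\dots,L.\tag{2.1}$$
Here the $u_\ell$ are independent circular Gaussian fields on $\mathbb Z_N^2$, with $\mathbb E\,u_\ell(p+z)\overline{u_\ell(p)}=K_f(z)$ for $|z|<N/2$.

#### 2.1.2 Signal and phase error model

Call $f$ *aperiodic* if no nonzero translation of $\mathbb T^2$ fixes it. Equivalently, the support of $K_f$ generates $\mathbb Z^2$.

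**Definition 1.** Fix $s>1$. An *admissible class* is a nonempty bounded open set $\mathcal F$ of real functions in $H^s(\mathbb T^2)$ whose $L^2$ closure $\overline{\mathcal F}$ consists of strictly positive aperiodic functions.

A small ball around any positive aperiodic $f\in H^s$ is admissible. So is every nonempty class of the form
$$\{f:\ \|f\|_{H^s}<C,\ \min f>c,\ |K_f(e_1)|>c,\ |K_f(e_2)|>c\}.$$

For an integer $B<N/2$, let $\mathcal F_B$ consist of the members of $\mathcal F$ of degree at most $B$, and put $k=(2B+1)^2$. This class has polynomial complexity of order $k$ in the sense of [1, 2]. The choice $k=n$ imposes smoothness only.

Define
$$J(f)=\int\nabla\log f\,\nabla\log f^\top,\qquad \mathsf S(f)=\sqrt{\det J(f)},\qquad \mathsf S=\inf_{f\in\mathcal F}\mathsf S(f),\qquad \eta=\frac1{\pi L\mathsf S}.$$
Aperiodicity gives $J(f)\succ0$, and $\overline{\mathcal F}$ is compact in $H^{s'}$ for $1<s'<s$. Hence $\mathsf S>0$. By Parseval's identity,
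$$J(f)=-\sum_z zz^\top K_{1/f}(z)\overline{K_f(z)}.\tag{2.2}$$

We consider two phase models. In the first, $\phi$ is arbitrary. In the second, $\phi$ is a periodic *Kolmogorov screen*. This is a centered stationary Gaussian field on $\mathbb Z_N^2$, independent of $u$, with spectral density $C_{\rm K}\|\omega\|^{-11/3}$ at the nonzero grid frequencies $\omega\in(-\pi,\pi)^2$. Its strength $C_{\rm K}>0$ is fixed and known.

#### 2.1.3 Loss for reconstruction

A linear phase translates the scene, so we use the loss
$$d(g,f)=\min_{\tau\in\mathbb T^2}\|g-f(\cdot+\tau)\|.$$
If $\sigma_z$ is known and the amplitudes are bounded below, this is equivalent to the same loss for the amplitude $(f-\sigma_z^2/n)^{1/2}$. The minimax risk is
$$R=\inf_{\widehat f}\ \sup_{f\in\mathcal F_B}\ \sup_\phi\ \mathbb E\,d^2(\widehat f,f).$$
Let $R_{\rm Kol}$ be the minimax risk under the Kolmogorov screen, and $R_{\rm or}$ the oracle risk with $\phi$ known. Then $R_{\rm or}\le R_{\rm Kol}\le R$.

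### 2.2 Minimax upper and lower bounds

For $0\le\gamma\le1$, set
$$\Psi(\gamma)=\min\left\{\frac{k^{1+\gamma/2}}{mL},\ (mL)^{-\frac{2s}{2s+2+\gamma}}\right\}.$$
In the next two theorems, $\mathcal F$ is admissible and $\varepsilon\in(0,1)$ is arbitrary. The constants $L_0,B_0,c,C$ depend only on $\mathcal F,s,\alpha,C_{\rm K},\varepsilon$.

**Theorem 1 (Upper bound).** *If $B\ge B_0$ and $L_0\le L\le m$, then*
$$R\le C\,\Psi\big((1+\varepsilon)\eta\big).$$
*The bound is attained by a randomized estimator that uses a number of real arithmetic operations polynomial in $m$.*

**Theorem 2 (Lower bound).** *If $B\ge B_0$ and $L_0\le L\le m$, then*
$$R\ge R_{\rm Kol}\ge c\,\Psi\big((1-\varepsilon)\eta\big).$$

The same proofs give the classical oracle rate $R_{\rm or}\asymp\Psi(0)$ for $1\le L\le m$.

**Corollary 1 (Number of looks).** *Let $B\ge B_0$ and $1\le L\le m$. Then $R_{\rm Kol}/R_{\rm or}\ge ck^{c/L}$, and $R/R_{\rm or}\le Ck^{C/L}$ if $L\ge L_0$. Thus, as $k\to\infty$, the oracle rate is attainable in either phase model if and only if $L=\Omega(\log k)$.*

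**Discussion of the assumptions.**

1. *Aperiodicity.* If $f$ is periodic, the sensors split into independent groups, and the data say nothing about the phase offsets between the groups.
2. *Smoothness.* The condition $s>1$ makes the covariance summable and $J(f)$ finite. It excludes scenes with jumps.
3. *Looks.* The condition $L\le m$ keeps the useful lags small relative to the aperture. A lower bound on $L$ is necessary in Theorem 1, by Theorem 3 below.

### 2.3 Interpretation and comparison of the rates

For $k$ small relative to $m$, the oracle risk is $k/(mL)$ and turbulence multiplies it by $k^{(1\pm\varepsilon)/(2\pi L\mathsf S)}$. For $k=n$, the rate changes from $(mL)^{-2s/(2s+2)}$ to
$$(mL)^{-\frac{2s}{2s+2+(1\pm\varepsilon)\eta}}.$$
This is the rate of a deconvolution problem whose transfer function is about $|t|^{-\eta/2}$. The matrix $LJ(f)$ is the Fisher information per sensor for a local tilt of the wavefront. In a planar network with conductance $LJ(f)$, the resistance between two points at distance $|t|$ is about $\eta\log|t|$, and a phase error with that variance gives this transfer function.

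The oracle rate depends on $m$ and $L$ only through $mL$. Under turbulence, sensors cannot replace looks. The order of the number of looks in Corollary 1 resembles the one for signs in [1], but the mechanism differs. There the distortion is recovered exactly, whereas here the logarithm is an effective resistance.

### 2.4 Low contrast and few looks

Define the contrast of $f$ by $\beta(f)=\sum_{z\ne0}|K_f(z)|/K_f(0)$.

**Theorem 3 (Logarithmic regime).** *There is an absolute constant $c_0>0$ with the following property. If an admissible class contains a scene with $L\beta(f)^2\le c_0$, then, for $k=n$ and $N$ large,*
$$R\ge c\,(\log m)^{-2s}.$$

For a fixed class containing a low-contrast scene, the dependence on $m$ therefore passes from at best logarithmic to polynomial at a finite number of looks.

## 3 Proof of Upper Bound

The argument has three steps.

- Measure the phase difference across each edge efficiently, and decode the vortices.
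- Transport these measurements along an electrical flow, and bound the resulting attenuation from below.
- Divide out the attenuation, which depends on the unknown scene, by a contracting iteration.

It suffices to prove the bound with $1+C\varepsilon$, for an absolute $C$ and small $\varepsilon$. Until Section 3.4, fix a reference scene $f_0\in\overline{\mathcal F}$. Put $J=J(f_0)$ and
$$\mathcal N=\Big\{f\text{ real}:\ \|f\|_{H^s}\le\sup_{g\in\mathcal F}\|g\|_{H^s},\ \|f-f_0\|\le\delta\Big\}.$$
This set is convex, and by interpolation its members are uniformly close to $f_0$ for small $\delta$.

The symbol $\mathbb E_f$ refers to $L$ independent stationary fields on $\mathbb Z^2$ with covariance $K_f$ and no distortion. On a square of side $\alpha N$, they have the law of $u$ in (2.1). All statements below hold uniformly over $\mathcal N$ for $\delta$ small and $L$ large. The constants $c,C$ do not depend on $\delta$.

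### 3.1 Edge measurements and unwrapping

An *edge field* is a map $w:\mathbb Z^2\to\mathbb R^2$, where $w_i(p)$ is the value on the edge from $p$ to $p+e_i$. Lattice paths are integer edge fields. We write
$$\operatorname{curl}w(p)=w_1(p)+w_2(p+e_1)-w_1(p+e_2)-w_2(p),\qquad \|w\|_J^2=\sum_pw(p)^\top J^{-1}w(p).$$
A random field is *$r$-local* if its value at $p$ is a function of the data in $\mathbb B(p,r)$, the same function for every $p$. A statistic is *invariant* if it is unchanged by every map $y\mapsto e^{\mathrm i\phi}y$.

**Lemma 1.** *There is a $C$-local edge field $\theta$ with values modulo $2\pi$ such that $\theta(e^{\mathrm i\phi}y)=\theta(y)+\nabla\phi$. Let $\xi$ be the representative of $\theta(u)$ in $(-\pi,\pi]^2$. Then $\xi(0)$ is a fixed function of a local sample covariance matrix. This function is smooth near the population covariance of $f_0$ and vanishes there. For every finitely supported $w$,*
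$$\operatorname{Var}_f\langle w,\xi\rangle\le\frac{1+\varepsilon}L\|w\|_J^2+\frac CL\|\nabla w\|^2.$$

The data determine $\operatorname{curl}\xi$ only modulo $2\pi$. The next lemma recovers the real-valued curl of a slightly modified noise field, with an error probability that decreases with the scale. Put $r_j=L^{(5/4)^j}$.

**Lemma 2 (Unwrapping).** *For each $j\ge0$ there are an invariant real field $b^j$ and a real edge field $\xi^j\equiv\xi\pmod{2\pi}$. Both are $r_j$-local and defined without reference to $f$, and they satisfy:*

1. *$\xi^0=\xi$, and $b^0$ is the representative of $\operatorname{curl}\theta$ in $(-\pi,\pi]$;*
2. *$\mathbb P_f\big(b^j(p)\ne\operatorname{curl}\xi^j(p)\big)\le r_j^{-100}$;*
3. *$\operatorname{sd}_f\langle w,\xi^j-\xi^{j'}\rangle\le Cr_{j'+1}^{-2}\|w\|$ for $j'<j$.*

Both lemmas are proved in Appendix B. The estimator computes $b^j$, while $\xi^j$ appears only in the analysis. Together the lemmas give, uniformly in $j$,
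$$\operatorname{Var}_f\langle w,\xi^j\rangle\le\frac{1+2\varepsilon}L\|w\|_J^2+\frac CL\|\nabla w\|^2\le\frac CL\|w\|^2.\tag{3.1}$$

### 3.2 Transport of the phase

Fix $t\ne0$ and let $\varrho(p)=1+\min\{|p|,|p-t|\}$.

**Lemma 3.** *There is a unit flow $w$ from $0$ to $t$, supported in $\mathbb B(0,C|t|)$, with*
$$|w|\le C\varrho^{-1},\qquad|\nabla w|\le C\varrho^{-2},\qquad\|w\|_J^2\le\frac{\log|t|}{\pi\mathsf S(f_0)}+C.$$

*Proof.* On $\mathbb R^2$, the field $v_0(p)=p/(2\pi\mathsf S(f_0)\,p^\top J^{-1}p)$ has divergence $\delta_0$. Outside $\mathbb B(0,2|t|)$, the field $v_0-v_0(\cdot-t)$ has zero divergence and zero total flux, so it has a stream function vanishing at infinity. Cut this function off smoothly between radii $2|t|$ and $3|t|$, and call the resulting field $v$.

Let $w$ be the flux of $v$ through the dual edges. It is a unit flow, and the pointwise bounds follow by scaling. For $0<|p|\le|t|/2$ we have $w(p)=v_0(p)+O(|p|^{-2}+|t|^{-1})$, and similarly near $t$. The substitution $p\mapsto J^{-1/2}p$ shows that each endpoint contributes $\log|t|/(2\pi\mathsf S(f_0))+O(1)$ to $\|w\|_J^2$. The remaining region contributes $O(1)$. ∎

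Let $\gamma_t$ be a shortest lattice path from $0$ to $t$. The field $\gamma_t-w$ is divergence-free and finitely supported. Hence there is a real function $\chi$, supported in $\mathbb B(0,C|t|)$, with $\langle\gamma_t-w,v\rangle=\langle\chi,\operatorname{curl}v\rangle$ for all edge fields $v$.

Let $j$ be the largest index with $r_j\le|t|$, or $j=0$ if there is none. Define
$$U_t=\exp\big(\mathrm i\langle\gamma_t,\theta\rangle-\mathrm i\langle\chi,b^j\rangle\big),\qquad U_0=1.$$
This statistic depends on the data in $\mathbb B(0,C|t|)$ and satisfies
$$U_t(e^{\mathrm i\phi}y)=e^{\mathrm i(\phi(t)-\phi(0))}U_t(y).\tag{3.2}$$
Since $r_j\ge\max\{L,|t|^{4/5}\}$, Lemma 2 and a union bound give
$$\mathbb P_f\big(U_t\ne e^{\mathrm i\langle w,\xi^j\rangle}\big)\le C|t|^2r_j^{-100}\le\frac C{L|t|}.\tag{3.3}$$

**Lemma 4 (Attenuation).** *Let $\eta_+=(1+4\varepsilon)\eta$. For every $t\ne0$,*
$$|\mathbb E_fU_t|\ge\tfrac14|t|^{-\eta_+/2},\qquad\operatorname{Var}_fU_t\le\frac{C\log(2|t|)}L.$$

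*Proof.* The variance bound follows from (3.1), (3.3) and $\operatorname{Var}e^{\mathrm iX}\le\operatorname{Var}X$.

For the mean, let $w_h$ be the restriction of $w$ to $\{2^h\le\varrho<2^{h+1}\}$, and put $X_h=\langle w_h,\xi^j-\mathbb E\xi^j\rangle$. Lemma 3 gives $\|w_h\|^2\le C$ and $\|\nabla w_h\|^2\le C2^{-h}$. By (3.1),
$$\operatorname{Var}X_h\le\frac CL,\qquad\sum_h\operatorname{Var}X_h\le(1+2\varepsilon)\eta\log|t|+\frac CL.\tag{3.4}$$
Since $X_h$ is centered,
$$|\mathbb Ee^{\mathrm iX_h}|\ge1-\tfrac12\operatorname{Var}X_h\ge\exp\big(-\tfrac{1+\varepsilon}2\operatorname{Var}X_h\big).\tag{3.5}$$

Write $X_{<h}=\sum_{h'<h}X_{h'}$. We claim that
$$\big|\mathbb Ee^{\mathrm i(X_{<h}+X_h)}-\mathbb Ee^{\mathrm iX_{<h}}\,\mathbb Ee^{\mathrm iX_h}\big|\le CL^{-1/2}2^{-ch}.\tag{3.6}$$
Put $l=2^{h/2}$. Let $j'\le j$ be the largest index with $r_{j'}\le l$, or $0$ if there is none. We make two modifications.

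- Replace $\xi^j$ by the $Cl$-local field $\xi^{j'}$. By Lemma 2(3), this changes $X_{<h}$ and $X_h$ by at most $C\sqrt{h+1}/(Ll)$ in $L^2$.
- Delete from $w_h$ the corridor $\{2^h\le\varrho<2^h+C'l\}$. The deleted part has squared norm at most $Cl2^{-h}$. By (3.1), $X_h$ changes by at most $CL^{-1/2}2^{-h/4}$ in $L^2$.

For $C'$ large, the two modified variables depend on sets at distance at least $l$. Lemma 9(b) bounds the covariance of their exponentials by $Cl^{1-s}L^{-1/2}$. This proves (3.6).

Let $\Pi_h=\prod_{h'\le h}\mathbb Ee^{\mathrm iX_{h'}}$, so that $|\Pi_h|\ge e^{-C(h+1)/L}$. Dividing (3.6) by $|\Pi_h|$ and telescoping gives, for $L$ large,
$$\left|\frac{\mathbb Ee^{\mathrm i(X_0+\dots+X_h)}}{\Pi_h}-1\right|\le CL^{-1/2}\sum_{h'\ge0}2^{-ch'}e^{C(h'+1)/L}\le\frac12 .$$
With (3.4) and (3.5), this yields $|\mathbb Ee^{\mathrm i\langle w,\xi^j\rangle}|\ge\frac13|t|^{-\eta_+/2}$. Now apply (3.3). ∎

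### 3.3 Removing the attenuation

For a constant $T_0$ chosen below, define
$$\rho_f(t)=\mathbb E_f\big[U_t-\mathrm i\,\mathbf 1_{\{0<|t|\le T_0\}}\langle w,\sin\theta\rangle\big],$$
where $w$ is the flow associated with $t$.

**Lemma 5 (Contraction).** *For $T_0$ large, and then $\delta$ small and $L$ large, all $f,g\in\mathcal N$ satisfy $|\rho_g(t)|\ge\frac14|t|^{-\eta_+/2}$ for $t\ne0$, and*
$$\sum_t|K_f(t)|^2\left|\frac{\rho_f(t)}{\rho_g(t)}-1\right|^2\le\frac14\|f-g\|^2.$$

*Proof.* Along the segment from $f$ to $g$, the data in $\mathbb B(0,C|t|)$ have Fisher information at most $CL|t|^2\|f-g\|^2$. The derivative of the mean of a statistic is at most its standard deviation times the square root of this information.

For $|t|>T_0$, Lemma 4 therefore gives $|\rho_f(t)-\rho_g(t)|^2\le C|t|^2\log(2|t|)\|f-g\|^2$. Once $\eta_+\le(s-1)/2$, these lags contribute at most
$$C\|f-g\|^2\sum_{|t|>T_0}|K_f(t)|^2|t|^{2+\eta_+}\log(2|t|)\le CT_0^{1-s}\|f-g\|^2.$$
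Fix $T_0$ so that $CT_0^{1-s}\le1/8$.

For $0<|t|\le T_0<L$ we have $j=0$. The statistic defining $\rho_f(t)$ is then a bounded function of a local sample covariance. Near the covariance of $f_0$ it equals $e^{\mathrm i\langle w,\xi\rangle}-\mathrm i\langle w,\sin\xi\rangle$, which has value $1$ and derivative $0$ there. By Lemma 10, its mean is within $1/2$ of $1$ and its variance is at most $C_{T_0}(\delta^2+1/L)/L$. These lags contribute at most $C_{T_0}(\delta^2+1/L)\|f-g\|^2\le\frac18\|f-g\|^2$. ∎

**The local estimator.** Compute $U_t$ from the first $L'=\lfloor(1-\varepsilon)L\rfloor$ looks, and apply the lemmas above with $L'$ in place of $L$. Then $\eta_+\le(1+7\varepsilon)\eta$. Put
$$T=\min\{B,\lfloor(mL)^{1/(2s+2+\eta_+)}\rfloor\}.$$
Since $L\le m$, we have $T\le N^{2/(s+1)}=o(N)$. So the aperture square contains a set $\Lambda'$ of at least $cm$ sites at distance more than $CT$ from its boundary. Let $U_{t,p}$ be $U_t$ shifted to $p$. For $|t|\le T$, set
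$$\widehat\mu(t)=\frac1{|\Lambda'|(L-L')}\sum_{p\in\Lambda'}\sum_{\ell>L'}y_\ell(p+t)\overline{y_\ell(p)}\;\overline{U_{t,p}} .$$
By (3.2), $\widehat\mu$ is invariant.

Let $\mathcal N_B$ be the set of members of $\mathcal N$ of degree at most $B$. Start from any $g\in\mathcal N_B$ and repeat the following step $\lceil2\log_2m\rceil$ times.

> Form the trigonometric polynomial with coefficients $\widehat\mu(t)/\overline{\rho_g(t)}$ for $|t|\le T$. Replace $g$ by its $L^2$ projection onto $\mathcal N_B$.

**Proposition 1.** *There is $\delta_1>0$ such that, if $f\in\mathcal F_B$ and $d(f,f_0)\le\delta_1$, the output $\widehat f$ satisfies $\mathbb Ed^2(\widehat f,f)\le C\Psi(\eta_+)$ for every $\phi$.*

*Proof.* Replacing $f$ by $f(\cdot+\tau)$ amounts to multiplying the field on the square by $e^{-\mathrm i\tau\cdot p}$. This leaves the law of $\widehat\mu$ unchanged and replaces $\theta_i$ by $\theta_i-\tau_i$. We may thus assume that $\phi=0$ and $\|f-f_0\|\le\delta_1$.

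Translate once more, by $\tau_i=\arg\mathbb E_fe^{\mathrm i\theta_i(0)}$. By Lemma 10, $|\tau|\le C(\delta_1+L^{-1/2})$. For $\delta_1$ small, the new $f$ lies in $\mathcal N_B$ and has $\mathbb E_f\sin\theta=0$. Since the two groups of looks are independent,
$$\mu(t):=\mathbb E\widehat\mu(t)=K_f(t)\overline{\rho_f(t)}.$$

Given the first group, $\widehat\mu(t)$ is a Gaussian quadratic form with variance at most $C/(mL)$. By Lemmas 4 and 9(c), its conditional mean has variance at most $C|K_f(t)|^2|t|^2\log(2|t|)/(mL)\le C/(mL)$. Hence
$$\mathbb E\|\widehat\mu-\mu\|^2\le \frac{CT^2}{mL}.$$

The projection is nonexpansive and fixes $f$. By Lemma 5, one step $g\mapsto g^+$ satisfies
$$\|g^+-f\|\le\tfrac12\|g-f\|+4T^{\eta_+/2}\|\widehat\mu-\mu\|+CT^{-s}\mathbf 1_{\{T<B\}}.$$
Iterating gives $\mathbb E\|\widehat f-f\|^2\le CT^{2+\eta_+}/(mL)\le C\Psi(\eta_+)$. ∎

### 3.4 Proof of Theorem 1

It remains to select the reference scene from the data. Cover $\overline{\mathcal F}$ by finitely many $L^2$ balls with centers $f_0$ and radii $\delta_1(f_0)/2$. Let $\delta_*$ be the smallest radius.

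Consider the closure products $P(f)=\prod_{i=1}^hK_f(z_i)$ with $\sum_iz_i=0$. If all of them agree for $f,g\in\overline{\mathcal F}$, then $|K_f|=|K_g|$, and $K_g/K_f$ extends from the support of $K_f$ to a character of $\mathbb Z^2$. So $d(f,g)=0$. By compactness, there are finitely many products and $c_*>0$ such that $d(f,g)\ge\delta_*$ implies $\max_P|P(f)-P(g)|\ge c_*$.

Estimate each $P(f)$ by multiplying sample covariances around the closed walk with steps $z_i$, using disjoint groups of $\lfloor L/h\rfloor$ looks for the $h$ factors. Average over the starting point. This estimate is invariant and unbiased, and by Lemma 9(c) its variance is at most $C/(mL)$.

From a sufficiently fine fixed finite net of $\overline{\mathcal F}$, pick the point $\widetilde f$ whose products are closest to these estimates. By Chebyshev's inequality, $d(\widetilde f,f)<\delta_*$ with probability at least $1-C/(mL)$. Run the local estimator of a ball containing $\widetilde f$.

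The loss is bounded, so failure of the selection contributes at most $C/(mL)$. On success, the loss is at most the sum of the losses of the finitely many local estimators with $d(f,f_0)\le\delta_1(f_0)$. Proposition 1 gives the claimed risk.

Finally, $b^j$ is computed by explicit local rules, $\chi$ solves a linear system, and the projection is onto an intersection of two ellipsoids. Each $\rho_g(t)$ is the mean of a bounded statistic. Monte Carlo sampling computes all the required values in polynomial time, to accuracy $m^{-5}$ and with failure probability $m^{-5}$. These errors do not affect the bound. ∎

## 4 Proof of Lower Bound

We show that the Fisher information for a Fourier coefficient at distance $T$ is reduced by a factor of about $T^{-\eta}$. It suffices to prove the bound with $\eta_-=(1-7\varepsilon)\eta$, for $\varepsilon<1/10$.

### 4.1 Reduction to a Fisher information bound

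Enlarging the aperture to $\mathbb Z_N^2$ can only help the estimator. Consider the Gaussian free field, with density proportional to $\exp(-\frac\kappa2\|\nabla\phi\|^2)$ on mean-zero functions. Its spectral density is at most $C/(\kappa\|\omega\|^2)$. For a constant $\kappa=\kappa(C_{\rm K})$, the Kolmogorov screen is therefore the sum of this field and an independent one. We reveal the latter, so that $\phi$ is the free field.

Since $\mathcal F$ is open, it contains a trigonometric polynomial $f_0$, of degree $r_*$ say, with $\mathsf S(f_0)\le(1+\varepsilon)\mathsf S$. Put
$$T=\min\{B,\lfloor(mL)^{1/(2s+2+\eta_-)}\rfloor\},\qquad\mathcal T=\{t:\ T/2\le t_1\le T,\ |t_2|\le T\}.$$
Taking $B_0$ large makes $T$ as large as needed. For $c_1$ small, $\mathcal F_B$ contains all the scenes
$$f_\vartheta=f_0+h_\vartheta,\qquad h_\vartheta=\sum_{t\in\mathcal T}2\vartheta_t\cos(t\cdot\omega),\qquad|\vartheta_t|\le\Delta:=c_1T^{-s-1}.$$

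**Lemma 6.** *Let $g_0$ be an aperiodic trigonometric polynomial. If the spectra of $h$ and $h'$ are disjoint from that of $g_0$, and $\|h'\|_{H^1}\le1$, then $d(g_0+h,g_0+h')\ge c\|h-h'\|$.*

*Proof.* Write $g^\tau=g(\cdot+\tau)$ with $\tau\in[-\pi,\pi]^2$. By orthogonality,
$$\|g_0+h-(g_0+h')^\tau\|^2=\|g_0-g_0^\tau\|^2+\|h-h'^\tau\|^2.$$
Aperiodicity gives $\|g_0-g_0^\tau\|\ge c|\tau|$, while $\|h'-h'^\tau\|\le C|\tau|$. The triangle inequality finishes the proof. ∎

Fix $\vartheta$. Let $K$ be the circulant covariance matrix of $u_\ell$ and let $Q=K^{-1}$. We use the same letters for their convolution kernels. Define
$$G_p=\sum_\ell\overline{u_\ell(p)}\,u_\ell(p+t),\qquad S_t=\sum_{p\in\mathbb Z_N^2}G_p.$$
For every $t$ we have $\operatorname{Var}S_t\le CnL$. The next lemma improves this bound after conditioning on the observations.

**Lemma 7.** *Uniformly in $\vartheta$ and $|t|\ge T/4$, we have $\operatorname{Var}\mathbb E[S_t\mid y]\le CnLT^{-\eta_-}$.*

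**Proof of Theorem 2.** If $u$ were observed, the score for $\vartheta_t$ would be $2\operatorname{Re}\sum_z(Q*Q)(z)S_{t-z}$, up to an additive constant. The score of $y$ is its conditional expectation given $y$.

Since $f_\vartheta^{-2}$ is bounded in $H^s$, the kernel $Q*Q$ is bounded in $\ell^1$, and its $\ell^1$ mass on $|z|>T/4$ is at most $CT^{1-s}$. By Lemma 7, the Fisher information satisfies
$$I_t\le CnL\,(T^{-\eta_-}+T^{2-2s})\le CmLT^{-\eta_-}.$$

Given an estimator, replace it by a $d$-nearest point $f_{\widehat\vartheta}$ of the family. By Lemma 6, the original loss is at least $c\|\widehat\vartheta-\vartheta\|^2$. Put independent squared-cosine priors on $[-\Delta,\Delta]$. The van Trees inequality [18] gives
$$\mathbb E(\widehat\vartheta_t-\vartheta_t)^2\ge\Big(\sup_\vartheta I_t+\pi^2\Delta^{-2}\Big)^{-1}.$$
Summing over $\mathcal T$,
$$R_{\rm Kol}\ge\frac{cT^2}{mLT^{-\eta_-}+T^{2s+2}}\ge\frac{cT^{2+\eta_-}}{mL}\ge c\,\Psi(\eta_-).\qquad∎$$

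**Proof of Corollary 1.** With $I_t\le CnL$, the same argument gives $R_{\rm or}\ge c\Psi(0)$. Truncating the spatially averaged sample covariances gives $R_{\rm or}\le C\Psi(0)$.

Since $k\le Cm$, the definition of $\Psi$ yields $ck^{c\gamma}\le\Psi(\gamma)/\Psi(0)\le k^{\gamma/2}$. Theorems 1 and 2 then cover $L\ge L_0$. For $L<L_0$, use the fact that the minimax risk is nonincreasing in $L$. ∎

### 4.2 Proof of Lemma 7

If $L\ge\log T$, then $T^{\eta_-}\le C$ and there is nothing to prove. Assume $L<\log T$.

**A deformation that preserves the data.** Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\varepsilon]$ and to $0$ on $[1-\varepsilon,\infty)$, with $\int_{\mathbb R}\psi'^2\le1+3\varepsilon$. With $J=J(f_0)$, set
$$a_*(p)=\psi\left(\frac{\log\|J^{-1/2}p\|}{\log T}\right),\qquad a=\tfrac12\big(a_*(\cdot-t)-a_*\big).$$
The two terms have disjoint supports, $\sum_pa(p)=0$, and $a(t)-a(0)=1$.

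The flow $(u,\phi)\mapsto(e^{\mathrm i\tau a}u,\phi-\tau a)$ preserves $y$ and Lebesgue measure. Let $\partial$ be its generator. The joint density of $(u,\phi)$ is proportional to $e^{-\mathcal H}$, where $\mathcal H=\sum_\ell u_\ell^*Qu_\ell+\frac\kappa2\|\nabla\phi\|^2$. Define the matrices $M_j(p,p')=\big(\mathrm i(a(p')-a(p))\big)^jQ(p-p')$ for $j=1,2$. Then
$$D:=\partial\mathcal H=\sum_\ell u_\ell^*M_1u_\ell-\kappa\langle\nabla a,\nabla\phi\rangle,\qquad E:=\partial D=\sum_\ell u_\ell^*M_2u_\ell+\kappa\|\nabla a\|^2.$$
Put $\mathcal E=\mathbb EE$. The following deterministic estimates are proved in Appendix C.1.

**Lemma 8.**

1. *$\mathcal E\asymp L/\log T$ and $1/\mathcal E\ge(1-6\varepsilon)\eta\log T$.*
2. *$\|M_1\|_{\rm HS}^2\le C/\log T$ and $\|M_2\|_{\rm HS}\le CT^{-c}$.*
3. *$|K(t)|\le CT^{-s}$, and row $t$ of $KM_j$ has norm at most $CT^{-s}$ for $j=1,2$.*

**An exact control variate.** Integration by parts along the flow gives $\mathbb E[\partial F-DF\mid y]=0$ whenever $F$ is smooth and $F,\partial F$ have polynomial growth. Define
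$$g(D)=-\mathrm i\int_0^{1/\mathcal E}e^{-\lambda+\mathcal E\lambda^2/2}\,e^{-\mathrm i\lambda D}\,d\lambda.$$
The first exponential is at most $e^{-\lambda/2}$, so $g,g',g''$ are bounded by an absolute constant. Integrating by parts in $\lambda$ shows that $g$ solves the Stein-type equation
$$(\mathrm i-D)g+\mathcal Eg'=1-e^{-1/(2\mathcal E)}e^{-\mathrm iD/\mathcal E}.$$

Take $F=G_0\,g(D)$. Since $\partial G_0=\mathrm iG_0$, we get $G_0-(\partial F-DF)=G_0W_0$, where
$$W_0=e^{-1/(2\mathcal E)}e^{-\mathrm iD/\mathcal E}+g'(D)(\mathcal E-E).$$
Let $W_p$ be the shift of $W_0$ to $p$. Then $\mathbb E[S_t\mid y]=\mathbb E[\sum_pG_pW_p\mid y]$, and so
$$\operatorname{Var}\mathbb E[S_t\mid y]\le\operatorname{Var}\sum_pG_pW_p.\tag{4.1}$$

Let $\operatorname{grad}$ denote the gradient in $u$. Lemma 8 and the equivalence of moments of Gaussian polynomials give
$$\|\operatorname{grad}D\|_8\le C\sqrt{\mathcal E}\le C,\qquad\|E-\mathcal E\|_8+\|\operatorname{grad}E\|_8\le C\sqrt L\,T^{-c}.$$
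For $L$ large, it follows that
$$\|W_0\|_4^2+\|\operatorname{grad}W_0\|_4^2\le Ce^{-1/\mathcal E}(1+1/\mathcal E)+CLT^{-2c}\le CT^{-\eta_-}.\tag{4.2}$$

**Summation over the aperture.** Apply Lemma 11 conditionally on $\phi$, with $V_{p+t,\ell}=\overline{u_\ell(p)}W_p$. It gives
$$\sum_pG_pW_p=Z+\sum_p\Theta_p,\qquad\mathbb E|Z|^2\le CnLT^{-\eta_-},\tag{4.3}$$
where the bound uses (4.2). Here $\Theta_p$ is the shift of
$$\Theta_0=LK(t)W_0+\sum_\ell\overline{u_\ell(0)}\left[\frac{\partial W_0}{\partial D}(KM_1u_\ell)(t)+\frac{\partial W_0}{\partial E}(KM_2u_\ell)(t)\right].$$
Both partial derivatives are bounded in $L^8$. Lemma 8(3) therefore yields $\|\Theta_0\|_2\le CLT^{-s}$.

We next check that $\Theta$ is local in suitable variables. Put $v_\ell=Qu_\ell$. Realize $\sqrt\kappa\,\nabla\phi$ as the orthogonal projection of an edge white noise $\zeta$ onto gradients, so that $\kappa\langle\nabla a,\nabla\phi\rangle=\sqrt\kappa\langle\nabla a,\zeta\rangle$. Viewing $a$ as a diagonal matrix, we have $M_1=\mathrm i(Qa-aQ)$ and $M_2=-(Qa^2-2aQa+a^2Q)$. Hence
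$$\begin{aligned}u^*M_1u&=\mathrm i(v^*au-u^*av),& u^*M_2u&=-v^*a^2u+2u^*aQau-u^*a^2v,\\ KM_1u&=\mathrm i(au-Kav),& KM_2u&=-a^2u+2KaQau-Ka^2v.\end{aligned}$$
These expressions involve $u$ and $v$ only on the support of $a$. Also $u=Kv$, and $K$ has range $T$. So $\Theta$ is a $CT$-local function of the Gaussian field $(v,\zeta)$, and Lemma 9(c) gives
$$\operatorname{Var}\sum_p\Theta_p\le CnL^2T^{2-2s}\le CnLT^{-\eta_-}.$$
Combining this with (4.1) and (4.3) proves Lemma 7. ∎

## 5 Discussion and open questions

**The exponent at fixed $L$.** Theorems 1 and 2 identify the loss in the exponent to leading order in $1/L$. They do not give its exact value at a fixed $L$, and $L_0$ is not explicit. The exact location of the transition in Section 2.4 is also open.

**Scenes with edges.** If $f$ has jumps, then $J(f)$ is infinite and the formula for $\eta$ suggests a much smaller loss. Our proofs require $s>1$.

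**Other operators.** The arguments use the planar geometry of the Fourier aperture. They make no claim about the Gaussian design of [1].

## Appendix A Auxiliary technical lemmas

**Lemma 9 (Decoupling).** *Consider a centered vector-valued Gaussian field on $\mathbb Z^2$ or $\mathbb Z_N^2$ whose covariance operator lies between $c_1I$ and $C_1I$. Let $F_1,\dots,F_h$ be functions of the field on disjoint finite sets.*

*(a) With $q=C_1/c_1$, we have $\mathbb E\prod_i|F_i|\le\prod_i\|F_i\|_q$ and $\operatorname{Var}\sum_iF_i\le q\sum_i\operatorname{Var}F_i$.*

*(b) For the field $u$ with $f\in\mathcal N$, and sets at mutual distance at least $r$, one may take $q=1+Cr^{1-s}$. Moreover $|\operatorname{Cov}(F_1,F_2)|\le Cr^{1-s}\operatorname{sd}F_1\operatorname{sd}F_2$.*

*(c) An $r$-local field $X$ with $r\ge1$ satisfies $\operatorname{Var}\langle w,X\rangle\le Cr^2\|w\|^2\operatorname{Var}X(0)$.*

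*Proof.* By [16, Theorem 1(i)], the product inequality holds whenever the joint covariance matrix is at most $q$ times its block-diagonal part. This is true for $q=C_1/c_1$. In (b), the off-diagonal part has norm at most $\sum_{|z|\ge r}|K_f(z)|\le Cr^{1-s}$.

For bounded real $F_i$, apply the product inequality to $e^{\lambda F_i}$ and expand to second order in $\lambda$. This gives the variance inequality, which extends to complex $L^2$ functions by approximation. Applying it to $F_1+\lambda F_2$ and optimizing over $\lambda\in\mathbb C$ gives the covariance bound. For (c), split the sites into $Cr^2$ classes within which the balls $\mathbb B(p,r)$ are disjoint. ∎

**Lemma 10.** *Let $\widehat\Sigma$ be the sample covariance on a fixed finite set of sites, and let $\Sigma_f=\mathbb E_f\widehat\Sigma$. Let $F$ be bounded, and $C^2$ near $\Sigma_{f_0}$. For $\delta$ small and $f\in\mathcal N$,*
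$$\mathbb E_f\big|F(\widehat\Sigma)-F(\Sigma_f)-F'(\Sigma_{f_0})(\widehat\Sigma-\Sigma_f)\big|^2\le\frac CL\Big(\delta^2+\frac1L\Big),$$
*and $\mathbb P_f(|F(\widehat\Sigma)-F(\Sigma_{f_0})|>1/2)\le Ce^{-cL}$.*

*Proof.* We have $\|\Sigma_f-\Sigma_{f_0}\|\le C\delta$. By Bernstein's inequality, $\widehat\Sigma$ leaves a fixed neighborhood of $\Sigma_{f_0}$ with probability at most $Ce^{-cL}$. Inside that neighborhood, use Taylor's formula and $\mathbb E\|\widehat\Sigma-\Sigma_f\|^4\le CL^{-2}$. ∎

**Lemma 11.** *Let $u\sim\mathcal{CN}(0,\Sigma)$ with $\|\Sigma\|_{\rm op}\le C$. Let $V_\nu(u)$ be smooth functions which, together with their gradients, have polynomial growth. Then*
$$Z=\sum_\nu\Big(u_\nu V_\nu-\sum_{\nu'}\Sigma_{\nu\nu'}\frac{\partial V_\nu}{\partial\overline{u_{\nu'}}}\Big)\quad\text{satisfies}\quad\mathbb E|Z|^2\le C\sum_\nu\mathbb E\big(|V_\nu|^2+\|\operatorname{grad}V_\nu\|^2\big).$$

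*Proof.* For a real standard Gaussian vector $\zeta$, the divergence inequality [17, Proposition 1.3.1] states that
$$\mathbb E\Big|\sum_i(\zeta_iV_i-\partial_iV_i)\Big|^2\le\sum_i\mathbb E\big(V_i^2+\|\operatorname{grad}V_i\|^2\big).$$
Write $u=\Sigma^{1/2}(\zeta+\mathrm i\zeta')/\sqrt2$ and apply it to the real and imaginary parts. ∎

## Appendix B Proofs for the upper bound

### B.1 Proof of Lemma 1

Let $\widehat K(p,z)=L^{-1}\sum_\ell y_\ell(p+z)\overline{y_\ell(p)}$, and write $K_0=K_{f_0}$ and $Q_0=K_{1/f_0}$. By aperiodicity, each $e_i$ is a finite sum $z_1+\dots+z_h$ with all $K_0(z_l)\ne0$. Define
$$\theta_i^{\rm raw}(p)=\sum_{l=1}^h\arg\frac{\widehat K(p+z_1+\dots+z_{l-1},\,z_l)}{K_0(z_l)}\pmod{2\pi}.$$
This field has the required transformation rule, but its variance is too large. We add an invariant correction.

Put $J_r=-\sum_{|z|\le r}zz^\top\operatorname{Re}(\overline{Q_0(z)}K_0(z))$, which tends to $J$ by (2.2). For a large fixed $r$, set
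$$\theta(0)=\theta^{\rm raw}(0)-J_r^{-1}\sum_{|z|\le r}z\operatorname{Im}\Big[\overline{Q_0(z)}\Big(\widehat K(0,z)e^{-\mathrm i\langle\gamma_z,\theta^{\rm raw}\rangle}-K_0(z)\Big)\Big],$$
and define $\theta(p)$ by shifting. All the claims except the variance bound follow from the construction.

Let $\lambda$ and $\lambda^{\rm raw}$ be the linear terms that Lemma 10 assigns to the representatives of $\theta$ and $\theta^{\rm raw}$. Differentiation gives
$$\lambda(0)=\lambda^{\rm raw}(0)+J_r^{-1}\sum_{|z|\le r}z\operatorname{Re}\big(\overline{Q_0(z)}K_0(z)\big)\langle\gamma_z,\lambda^{\rm raw}\rangle-J_r^{-1}\sum_{|z|\le r}z\operatorname{Im}\big[\overline{Q_0(z)}(\widehat K(0,z)-K_f(z))\big].$$
Put $\Gamma(p)=L\operatorname{Cov}(\lambda(p),\lambda(0))$ and $\Gamma_*=\sum_p\Gamma(p)$. Wick's formula gives $|\Gamma(p)|\le C\sum_{|z|\le C}|K_f(p+z)|^2$, so $\sum_p|p||\Gamma(p)|\le C$. Hence
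$$L\operatorname{Var}\langle w,\lambda\rangle\le\sum_pw(p)^\top\Gamma_*w(p)+C\|w\|\|\nabla w\|.\tag{B.1}$$

The matrix $\Gamma_*$ is unchanged when individual summands of $\lambda(0)$ are shifted in space. To compute it, we may thus replace $\langle\gamma_z,\lambda^{\rm raw}\rangle$ by $z\cdot\lambda^{\rm raw}(0)$. The first two terms of $\lambda(0)$ then cancel, by the definition of $J_r$.

Let $g_r$ be the degree-$r$ Fourier truncation of $1/f_0$. The last term is a quadratic form with symbol $J_r^{-1}\nabla g_r$. By Wick's formula and Parseval's identity,
$$\Gamma_*=J_r^{-1}\Big(\int f^2\,\nabla g_r\nabla g_r^\top\Big)J_r^{-1}.$$
Since $\int f_0^2\,\nabla(1/f_0)\nabla(1/f_0)^\top=J$, we have $\Gamma_*\preceq(1+\varepsilon/2)J^{-1}$ for $r$ large and $\delta$ small.

Finally, Lemmas 9(c) and 10 give $\operatorname{Var}\langle w,\xi-\lambda\rangle\le C(\delta^2+1/L)\|w\|^2/L$. Combine this with (B.1) and Young's inequality. ∎

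### B.2 Proof of Lemma 2

We remove isolated neutral clusters of defects scale by scale, an idea familiar from [13, 14]. Here the defects are not observed, so their total charge must first be measured. We do this by a vote among concentric annuli.

Call the integer field $\nu^j=(\operatorname{curl}\xi^j-b^j)/2\pi$ the *defect field*. We prove by induction that
$$|b^j|,|\xi^j|\le r_j^{25},\qquad\mathbb P(\nu^j(0)\ne0)\le r_j^{-100},\qquad\|\xi^j(0)-\xi^{j-1}(0)\|_2\le r_j^{-3}\quad(j\ge1).\tag{B.2}$$
The last bound and Lemma 9(c) imply assertion (3) up to stage $j$. So (3.1) is available at stage $j$, with constants independent of $j$.

For $j=0$, a defect requires $|\xi_i(p)|\ge\pi/4$ on one of four edges. By Lemma 10, this has probability at most $Ce^{-cL}\le L^{-100}$.

Assume (B.2) up to stage $j$. Write $r=r_j$, $r'=r^{5/4}$ and $\rho=r'/100$.

**Step 1: measuring the charge.** Let $l_*=\lfloor\frac1{10}\log r\rfloor$. For $1\le l\le l_*$, put $R_l=4^{l+1}r$, so that $2R_l\le\rho$. Define
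$$\varphi_l(p)=\min\{1,(2-|p|/R_l)_+\},\qquad Z_l(p)=-\frac1{2\pi}\langle\varphi_l(\cdot-p),b^j\rangle.$$
Then
$$Z_l(p)=\langle\varphi_l(\cdot-p),\nu^j\rangle-Y_l(p),\qquad Y_l(p)=\frac1{2\pi}\langle\varphi_l(\cdot-p),\operatorname{curl}\xi^j\rangle.$$
By stationarity, $\mathbb EY_l(p)=0$. Summation by parts, the bound $\|\nabla\varphi_l\|\le C$ and (3.1) give $\mathbb P(|Y_l(p)|\ge1/2)\le C/L$. Summation by parts also shows that $Y_l(p)$ depends only on the data in the annulus $R_l-r-1\le|\cdot-p|\le2R_l+r+1$. These annuli are disjoint.

Call $p$ *noisy* if $|Y_l(p)|\ge1/2$ for at least $l_*/3$ values of $l$. By Lemma 9(a), for $L$ large,
$$\mathbb P(p\text{ is noisy})\le2^{l_*}(C/L)^{l_*/(3q)}\le r^{-200}.$$

**Step 2: the new fields.** Let $Z(p)$ be the lower median of the $Z_l(p)$, rounded to the nearest integer. Put $\pi(p)=Z(p)$ if $p$ is the lexicographically first maximizer of $|Z|$ in $\mathbb B(p,3\rho)$, and $\pi(p)=0$ otherwise. Define
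$$b^{j+1}(p)=b^j(p)+2\pi\cdot\pi(p),\qquad\nu'(p)=\nu^j(p)-\pi(p).$$

An *island* is a nonempty set $I\subset\operatorname{supp}\nu'$ with three properties: its diameter is at most $2\rho$, its distance from the rest of the support exceeds $5\rho$, and $\sum_I\nu'=0$. Distinct islands are more than $5\rho$ apart.

For each island, move its charges to its lexicographically first point along dual paths, first horizontally and then vertically. This gives an integer edge field $\kappa_I$ supported within distance $2\rho+1$ of $I$, with
$$\operatorname{curl}\kappa_I=-\nu'\mathbf 1_I,\qquad|\kappa_I|\le\sum_I|\nu'|.$$
Set $\xi^{j+1}=\xi^j+2\pi\sum_I\kappa_I$. Then $\nu^{j+1}$ vanishes on the islands and equals $\nu'$ elsewhere.

Both new fields are $14\rho$-local, and $b^{j+1}$ is a function of $b^j$ alone, hence invariant. They are bounded by $C\rho^4r^{25}\le r'^{25}$.

If $\xi^{j+1}(0)\ne\xi^j(0)$, then $\mathbb B(0,4\rho)$ contains a defect of $\nu^j$ or a noisy point. This has probability at most $C\rho^2r^{-100}\le Cr'^{-78}$. Therefore $\|\xi^{j+1}(0)-\xi^j(0)\|_2\le Cr'^{25-39}\le r'^{-3}$.

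**Step 3: the new defect probability.** Let $S=\operatorname{supp}\nu^j\cap\mathbb B(0,21\rho)$. Let $\mathcal G$ be the event that $\mathbb B(0,20\rho)$ has no noisy point and $S$ has diameter at most $3r$.

Two defects more than $3r$ apart depend on sets at distance at least $r-1$, so Lemma 9(b) applies with $q=4/3$. Hence
$$\mathbb P(\mathcal G^c)\le C\rho^2r^{-200}+C\rho^4r^{-150}\le r^{-125}=r'^{-100}.$$

It remains to show that $\nu^{j+1}(0)=0$ on $\mathcal G$. Let $\Omega=\sum_S\nu^j$ and take $p\in\mathbb B(0,20\rho)$. The set $S$ meets the region $R_l<|\cdot-p|<2R_l$ for at most one $l$. For every other $l$, we have $\langle\varphi_l(\cdot-p),\nu^j\rangle\in\{0,\Omega\}$. Since $l_*/3+1<l_*/2$, it follows that:

- $Z(p)$ lies between $0$ and $\Omega$;
- $Z(p)=\Omega$ if $p\in S$;
- $Z(p)=0$ if $\operatorname{dist}(p,S)>\rho$.

If $\nu'(0)=0$, we are done. Otherwise $\operatorname{dist}(0,S)\le\rho$. The support of $Z$ in $\mathbb B(0,20\rho)$ has diameter at most $3\rho$, and the maximum of $|Z|$ there is $|\Omega|$. So on $\mathbb B(0,17\rho)$ we have $\pi(\cdot)=\Omega\mathbf 1_{\{p^*\}}$, for a single point $p^*$ within distance $\rho$ of $S$.

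The support of $\nu'$ in $\mathbb B(0,17\rho)$ therefore lies in $S\cup\{p^*\}$. It contains $0$, has diameter at most $2\rho$, and has total charge zero. It is an island, so $\nu^{j+1}(0)=0$. ∎

## Appendix C Proofs for the lower bounds

### C.1 Proof of Lemma 8

Let $K_0$ and $Q_0$ be the torus kernels for $\vartheta=0$. The kernel $K_0$ has range $r_*$. Since $1/f_0$ is analytic, $|Q_0(z)|\le Ce^{-c|z|}$. Parseval's identity on the grid gives
$$\|K-K_0\|_{\ell^2}+\|Q-Q_0\|_{\ell^2}\le C\|h_\vartheta\|\le CT^{-s}.\tag{C.1}$$

The derivatives of $a_*$ of order $j=1,2$ are $O(|p|^{-j}/\log T)$, and they vanish unless $cT^\varepsilon\le|p|\le CT^{1-\varepsilon}$. Put $a_z=a(\cdot+z)-a$. Then
$$\|a_z\|^2\le C\min\{|z|^2/\log T,\ T^2\},\qquad\|a_z\|_\infty\le\min\{C|z|T^{-\varepsilon},\ 1\}.\tag{C.2}$$

(1) We have
$$\mathcal E=-L\sum_zQ(z)\overline{K(z)}\,\|a_z\|^2+\kappa\|\nabla a\|^2.$$
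For $|z|>r_*$, the kernel $K$ is supported on $\pm\mathcal T$. By (C.1) and (C.2), these terms contribute $O(T^{2-2s})$ to the sum. For $|z|\le r_*$, we have $Q(z)=K_{1/f_0}(z)+O(T^{-s})$ and $\|a_z\|^2=\int_{\mathbb R^2}(z\cdot\nabla a)^2+O(T^{-\varepsilon})$.

By (2.2), minus the sum equals $\int_{\mathbb R^2}\nabla a^\top J\nabla a+O(T^{-c})$. Polar coordinates in $J^{-1/2}p$ give
$$\int_{\mathbb R^2}\nabla a^\top J\nabla a=\frac{\pi\mathsf S(f_0)}{\log T}\int_{\mathbb R}\psi'^2.$$
Also $\kappa\|\nabla a\|^2\le C/\log T$. For $L$ and $T$ large, we obtain $cL/\log T\le\mathcal E\le(1+6\varepsilon)\pi L\mathsf S/\log T$.

(2) We have $\|M_j\|_{\rm HS}^2=\sum_z|Q(z)|^2\sum_pa_z(p)^{2j}$. Split $Q=Q_0+(Q-Q_0)$ and use (C.1) and (C.2). The first part contributes at most $C/\log T$ for $j=1$ and $CT^{-2\varepsilon}$ for $j=2$. The second contributes at most $CT^{2-2s}$.

(3) The bound on $K(t)$ follows from (C.1). Since $\|M_j\|_{\rm op}\le C$, row $t$ of $(K-K_0)M_j$ has norm at most $CT^{-s}$.

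Row $t$ of $K_0M_j$ is a bounded combination of the rows $p$ of $M_j$ with $|p-t|\le r_*$. The function $a$ is constant on $\mathbb B(t,cT^\varepsilon)$. Each such row therefore has squared norm at most $\sum_{|z|>cT^\varepsilon/2}|Q(z)|^2\le CT^{-2s}$. ∎

### C.2 Proof of Theorem 3

We construct two scenes that differ only in closure products of long cycles, as in the hard instances of multi-reference alignment [15]. We compare their laws through a coupling of Edwards–Sokal type [19]. Take $\Lambda=\mathbb Z_N^2$, and let the $\phi(p)$ be independent and uniform on $[0,2\pi)$.

**The two scenes.** Write $\beta=\beta(f)\in(0,\sqrt{c_0}]$. Approximate $1/f$ in $H^s$ by a trigonometric polynomial $g_0$, of degree $r_*$, with $1/g_0\in\mathcal F$. Rescale the data so that $g_0$ has mean one. By the Neumann series, we may assume $\beta(g_0)\le3\beta$. Put
$$l=\lceil\log(10n)\rceil,\qquad T=(l+1)r_*,\qquad g_\pm=g_0\pm2c_1T^{-s}\cos(T\omega_1).$$

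Let $f_\pm$ be the trigonometric interpolants of $1/g_\pm$. They differ from $1/g_\pm$ by at most $CT^C/N$ in $H^s$. For $c_1$ small and $N$ large, they lie in $\mathcal F$. Lemma 6 applied to $g_\pm$ gives $d(f_+,f_-)\ge cT^{-s}$.

The precision kernels are $Q_\pm=K_{g_\pm}$, with $Q_\pm(0)=1$ and $\sum_{z\ne0}|Q_\pm(z)|\le4\beta$. They differ only by the sign on the *long* edges $\{p,p+Te_1\}$. All other edges with nonzero weight have length at most $r_*$.

**A random graph.** For an edge $e=\{p,p'\}$, let $j_e=Q_\pm(p-p')\sum_\ell\overline{u_\ell(p)}u_\ell(p')$. The density of $u$ is proportional to $\exp(-\|u\|^2-2\sum_e\operatorname{Re}j_e)$.

Given $u$, open the edges independently, with probabilities $1-e^{-2(|j_e|-\operatorname{Re}j_e)}\le4|j_e|$. The joint density of $u$ and the open set $\mathcal O$ is proportional to
$$e^{-\|u\|^2}\prod_{e\notin\mathcal O}e^{-2|j_e|}\prod_{e\in\mathcal O}\big(e^{-2\operatorname{Re}j_e}-e^{-2|j_e|}\big).\tag{C.3}$$

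Off-diagonal covariances are at most $C\beta$, so
$$\|j_e\|_4\le C|Q_\pm(p-p')|(L\beta+\sqrt L)\le C|Q_\pm(p-p')|\sqrt L,$$
with absolute constants. Split a self-avoiding path into its even and odd edges. By the Cauchy–Schwarz inequality and Lemma 9(a) with $q=2$, the path is open with probability at most $\prod_e4\|j_e\|_4$.

Let $\mathcal G$ be the event that no self-avoiding path with $l$ edges is open. For $c_0$ small, summing over paths gives
$$\mathbb P_\pm(\mathcal G^c)\le n(C\beta\sqrt L)^l\le ne^{-l}\le\tfrac1{10}.$$

**The laws agree on $\mathcal G$.** On $\mathcal G$, every open cycle has at most $l$ edges. Since $lT<N$, it does not wind around the torus. Since $lr_*<T$, it uses equally many long edges in the two directions, and hence an even number.

So there are signs $\sigma(p)$, depending only on $\mathcal O$, such that an open edge has $\sigma(p)\sigma(p')=-1$ exactly when it is long. The map $u\mapsto\sigma u$ carries (C.3) for $f_+$ to (C.3) for $f_-$. The uniform phases absorb $\sigma$, so the law of $y$ given $\mathcal G$ is the same for both scenes.

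The two laws of $y$ are therefore within total variation distance $1/5$. Le Cam's two-point bound gives $R\ge cT^{-2s}\ge c(\log m)^{-2s}$. ∎
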